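# The Price of Acyclicity: Tree-Shaped versus Cyclic Networks of Asynchronous Sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Session type systems derived from linear logic prevent deadlock by keeping the network of processes a tree. Priority-based systems, such as van den Heuvel and Pérez's APCP, are designed to lift this restriction. We ask what the restriction costs when a program may be rewritten in any way that preserves its replies to a client.

Every asynchronous session program, with arbitrary cycles, delegation and recursion, has an equivalent tree-shaped program that performs at most a logarithmic factor more reductions. This is optimal: a deadlock-free cyclic program serves $n$ requests in $O(n)$ reductions, whereas every equivalent tree-shaped program needs $\Omega(n\log n)$. Our main result is that a separation survives when only bits are observed, so that the competing program may recode its data freely. It then needs $\Omega\big(n\sqrt{\log n/\log\log n}\big)$ reductions. Both lower bounds are unconditional, and they hold for every family of networks with small separators, including rings, planar networks and grids of any fixed dimension.

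## 1. Introduction

In the Curry–Howard reading of session types [CP10, Wad12], two processes are composed by a cut, which connects them on a single channel. Networks built by cuts are trees, and trees admit no circular waiting. Many deadlock-free networks are not trees, however, and a long line of work admits cycles while excluding deadlock through priorities [Kob06, Pad14, DG18, KD21, MP25]. Van den Heuvel and Pérez's APCP [HP24a] does so for asynchronous sessions with delegation and recursion.

The case for these systems rests on processes that have cycles and are therefore rejected by linear logic. Such examples show that a particular way of writing a program is forbidden. They leave open whether a different, tree-shaped program does the same job equally well. This is a real possibility, because delegation lets a tree rewire itself while it runs. We study this question for programs that answer a stream of requests, and we measure their total number of reductions.

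**Eliminating Cycles.** No request–reply behavior needs cycles. A tree-shaped interpreter can execute any cyclic program with logarithmic overhead.

**Cycles Save Work.** Some overhead is unavoidable. If replies may return names supplied by the client, the logarithmic factor is exact. The proof adapts a counting argument of Pippenger [Pip97], and it depends on names being indivisible: the replies show where each name has travelled.

That argument says nothing about programs that communicate by selecting labels. A competing program may then keep its data in any encoded form, and need never move a recognizable item anywhere. Our main theorem gives a superlinear lower bound in this setting, with no assumption on how data is represented.

**Beyond Trees.** One might hope to recover the lost efficiency by admitting simple cycles, such as rings or meshes. Our lower bounds rule this out, since they apply whenever the networks have small separators.

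**Contributions.**

1. A translation of cyclic programs into tree-shaped ones with logarithmic overhead (Theorem 3.6).
2. A matching lower bound for all programs with separable networks (Theorem 3.7). Hence every proper minor-closed class of topologies that contains the trees has the same worst-case overhead (Corollary 3.9).
3. A lower bound of $\Omega\big(n\sqrt{\log n/\log\log n}\big)$ when only labels are observed (Theorem 3.8).

As in the core of APCP, there are no replicated servers. Our cyclic witness is session-typed and we prove directly that it never deadlocks. We do not claim that it satisfies APCP's priority checks.

**Organization.** Section 2 explains the results by example. Section 3 defines programs and their cost, and states the theorems. Section 4 proves the upper bound and Section 5 the lower bounds. Section 6 discusses related work and Section 7 concludes.

## 2. Motivating Examples

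### 2.1. Milner's Cyclic Scheduler

The usual example of a useful cycle is Milner's scheduler, in which partial schedulers pass signals around a ring [DG18, HP24a]. It is a good test of a type system. As a topology, though, a ring is close to a tree: deleting two processes cuts it in half. We will see that rings have the same worst-case overhead as trees. The cycles that we exploit are far more entangled.

### 2.2. A Switchboard

Create $N$ asynchronous streams. Keep their write ends in one list and their read ends in another, and rearrange the second list by a permutation $\sigma$. We call the two lists a *board*. They form two paths joined by an arbitrary matching, so the network has many cycles.

To permute a list of $N$ items, write the $i$th item to the $i$th write end, and then read from the read ends in order. Every read finds a message. The whole operation takes $O(N)$ reductions, however large the items are, because each item is delegated as one name. The board can be used again and again.

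A tree cannot hold such a board compactly. The part of a tree that takes part in $t$ reductions has a description of $O(t)$ bits, whereas a typical permutation needs about $N\log N$ bits. If the items are opaque names, replaying the reductions reveals $\sigma$, and so $t=\Omega(N\log N)$.

If the items are bit strings, a replay need not reveal $\sigma$. We will make the items too large to read in the available time, permute them repeatedly, and ask for one random bit of each item after every permutation. Consider the regions of the network that a program *would* visit to fetch one fixed bit, after each of the permutations.

- If it keeps returning to the same regions, those regions identify the item. This yields a short description of the permutations.
- If it keeps visiting disjoint regions, a small random sample of regions suffices to fetch the bit. This yields a short description of the items.

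Random permutations and random items admit neither description.

## 3. Programs, Networks, and Cost

### 3.1. The Process Language

We use the asynchronous processes of [HP24a], with recursion given by named definitions.

**Definition 3.1 (Programs).** Processes are given by

$$P,Q ::= x[a,b] \;\mid\; x(y,z);P \;\mid\; x[b]\triangleleft \ell \;\mid\; x(z)\triangleright\{i:P_i\}_{i\in I} \;\mid\; (\nu xy)P \;\mid\; P\parallel Q \;\mid\; \mathbf 0 \;\mid\; X\langle\tilde z\rangle .$$

The first four forms are send, receive, selection and branching, and $x$ is their *subject*. Label sets $I$ are finite and nonempty. Restriction binds the two endpoints of a channel. A *program* consists of a main process and finitely many definitions $X(\tilde z):=P$.

Reduction is generated by

$$\begin{aligned}
(\nu xy)(x[a,b]\parallel y(u,v);P)&\longrightarrow P\{a/u,b/v\},\\
(\nu xy)(x[b]\triangleleft j\parallel y(v)\triangleright\{i:P_i\}_{i\in I})&\longrightarrow P_j\{b/v\},\\
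X\langle\tilde a\rangle&\longrightarrow P\{\tilde a/\tilde z\}\qquad\text{if }X(\tilde z):=P.
\end{aligned}$$

It is closed under restriction, parallel composition, and the usual structural laws for these two operators. We omit forwarders, since a typed forwarder can be written as one input followed by one output.

### 3.2. Types and Topologies

Types are regular trees built from $A\otimes B$, $A\mathbin{⅋}B$, $\oplus\{i:A_i\}$, $\&\{i:A_i\}$ and $\bullet$. Duality $\overline A$ exchanges $\otimes$ with $⅋$ and $\oplus$ with $\&$, and fixes $\bullet$. The rules are those of APCP without priorities, a system called AP in [HP24b]:

$$\frac{}{\vdash x[a,b]::x{:}A\otimes B,\,a{:}\overline A,\,b{:}\overline B}\qquad
\frac{\vdash P::\Gamma,y{:}A,z{:}B}{\vdash x(y,z);P::\Gamma,x{:}A\mathbin{⅋}B}\qquad
\frac{j\in I}{\vdash x[b]\triangleleft j::x{:}{\oplus}\{i:A_i\}_{i\in I},\,b{:}\overline{A_j}}$$

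$$\frac{\vdash P_i::\Gamma,z{:}A_i\ \ (i\in I)}{\vdash x(z)\triangleright\{i:P_i\}::\Gamma,x{:}\&\{i:A_i\}}\qquad
\frac{\vdash P::\Gamma\quad\vdash Q::\Gamma'}{\vdash P\parallel Q::\Gamma,\Gamma'}\qquad
\frac{\vdash P::\Gamma,x{:}A,y{:}\overline A}{\vdash(\nu xy)P::\Gamma}\qquad
\frac{}{\vdash\mathbf 0::\emptyset}$$

Each definition declares the types of its parameters, and calls respect them. Names of type $\bullet$ are *inert*: they are never subjects, and we let them be copied and discarded. We write $*$ for a constant inert name and use it in place of restricted inert names. All programs are assumed well typed.

A *thread* is a send, receive, selection, branching or call. Up to structural laws, a process is a parallel composition of threads under restrictions. Each thread reachable from a given program instantiates one of its finitely many subterms, called the thread's *shape*. Typing is preserved by reduction, by the usual substitution argument [HP24a, §3.3], and it has two consequences:

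- each endpoint that is not inert occurs in exactly one thread;
- two threads whose subjects are the endpoints of one channel form a redex.

The lower bounds use no other property of types.

The *network* of a process is the multigraph whose vertices are its threads and whose edges are its channels. Its degree is at most a constant $\Delta\ge2$ that depends only on the program. A reduction consumes at most two threads and creates $O(1)$ threads.

**Definition 3.2 (Tree-Shaped Programs).** A program is *tree-shaped* if each of its restrictions is a *cut*, that is, has the form $(\nu xy)(P\parallel Q)$ with $x$ not free in $Q$ and $y$ not free in $P$.

**Proposition 3.3.** *The networks of a tree-shaped program are forests.*

*Proof.* A cut joins two disjoint networks by one edge. By induction, the network of any subterm is therefore a forest. A communication contracts an edge and replaces the resulting vertex by such a forest, distributing the incident edges among its vertices. An unfolding does only the replacement. Both operations preserve acyclicity. ∎

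### 3.3. Cost and Main Results

The main process has one free endpoint, of type

$$\mathsf I=\&\big\{a:\ \bullet\mathbin{⅋}\oplus\{b:\bullet\otimes\mathsf I\}_{b\in\{0,1\}}\big\}_{a\in\{0,1\}}.$$

Its partner, the *external endpoint*, belongs to the client. A *request* and a *reply* each consist of a bit and an inert name.

We first reduce the main process as far as possible. To *serve* a request, we attach a constant-size client process, built with cuts, that sends the request and receives the reply. We then reduce as far as possible. The last continuation received by the client becomes the new external endpoint. The networks that occur between requests are called *quiescent*.

A thread belongs to at most one redex, so distinct redexes commute. The replies, the threads consumed, and the number of reductions are thus independent of scheduling.

**Definition 3.4 (Cost and Equivalence).** A program is *responsive* if serving any finite sequence of requests terminates and yields a reply to each request. Its *cost* $T(n)$ is the largest total number of reductions, including the initial ones, on a sequence of $n$ requests. Two responsive programs are *equivalent* if they always give the same replies. They are *label-equivalent* if they always give the same reply bits.

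Note that $T$ is nondecreasing and $T(n)\ge n$. A responsive program never deadlocks with a client that keeps issuing requests.

**Definition 3.5 (Separable Programs).** A responsive program is *separable* if there are constants $A$ and $0\le\alpha<1$ with the following property. From every $m$-vertex subgraph of a quiescent network one can delete at most $Am^\alpha$ vertices, so that the rest splits into two sets of at most $2m/3$ vertices each, with no edge between them.

Forests and rings satisfy this with $\alpha=0$. Graphs that exclude a fixed minor, such as planar graphs and graphs of bounded treewidth, satisfy it with $\alpha=1/2$ [AST90]. Subgraphs of $d$-dimensional grids satisfy it with $\alpha=1-1/d$ [MTTV97].

**Theorem 3.6 (Cycle Elimination).** *Every responsive program of cost $T(n)$ is equivalent to a tree-shaped program of cost $O(T(n)\log T(n))$.*

The next two theorems concern one responsive program $\mathsf{Switch}$ of cost $O(n)$, defined in Section 5.1.

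**Theorem 3.7 (Separation with Names).** *Every separable program equivalent to $\mathsf{Switch}$ has cost $\Omega(n\log n)$.*

**Theorem 3.8 (Separation with Labels).** *Every separable program label-equivalent to $\mathsf{Switch}$ has cost $\Omega\big(n\sqrt{\log n/\log\log n}\big)$.*

**Corollary 3.9.** *Let $\mathcal G$ be a minor-closed class of graphs that contains all forests and omits some graph. Every program of cost $O(n)$ has an equivalent program of cost $O(n\log n)$ whose networks lie in $\mathcal G$. For $\mathsf{Switch}$ this cannot be improved.*

*Proof.* Combine Proposition 3.3 and Theorems 3.6 and 3.7 with the separator theorem of [AST90]. ∎

### 3.4. Locality

Let $G$ be a quiescent network and $S$ a set of its threads. The *fragment* $G[S]$ consists of the threads in $S$ and the channels whose endpoints are both held by these threads or by the client. Other endpoints are left free. We can serve requests from a fragment, stopping if a reply fails to arrive.

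**Lemma 3.10 (Locality).** *Serve a sequence of requests from a quiescent network $G$ of a responsive program. Let $Z$ be the set of threads of $G$ that are consumed.*

1. *Every thread in $Z$ holds the partner of the external endpoint, or is adjacent in $G$ to a thread of $Z$ consumed earlier.*
2. *Serving the same requests from $G[S]$ terminates, and every reply obtained agrees with the reply from $G$. If $Z\subseteq S$, the two executions perform the same reductions.*
3. *Replacing the inert names in $G[S]$ by $*$ has no effect, except that those names appear as $*$ in replies.*

*Proof.* (1) Let $u\in Z$. Since $G$ is quiescent, $u$ is not a call. In $G$, the partner of its subject is held by the client or by a thread $u'$. In the latter case, suppose that $u'$ is still present when $u$ is consumed. Then $u$ and $u'$ communicate, so they already form a redex in $G$, a contradiction.

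(2) Each reduction of the fragment is a reduction of the full network. Reductions that the fragment cannot perform remain enabled in the full network and commute with those it does perform. This gives termination and agreement of replies. An endpoint leaves a thread only when that thread is consumed. So every channel of $G$ used by the full execution is present in $G[Z]$.

(3) No reduction inspects an inert name. ∎

## 4. From Cyclic Programs to Trees

We first introduce a way of writing programs that serves for both the upper bound and the witness.

**Definition 4.1 (Controllers).** A *controller* is a sequential program with finite control and finitely many registers. Registers hold inert names and values of recursive data types with finitely many constructors. An *operation* does one of the following:

- build a value, consuming its fields;
- take a value apart and branch on its constructor;
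- copy or discard an inert name;
- read a request or write a reply, these two in alternation.

A controller *with streams* may also create a FIFO stream, write a value at its write end, and read a value at its read end. The two ends are separate values that can be stored in data structures.

**Lemma 4.2.** *Suppose a controller never reads an empty stream, and performs finitely many operations before each request and each reply. Then it is realized by a responsive program that uses $O(1)$ reductions per operation. If the controller has no streams, the program is tree-shaped.*

*Proof.* We use one definition per control point, whose parameters are the live registers and the session with the client. We may assume that each constructor has two fields, padding with $*$. A value of a data type $D$ is a name of type $[\![D]\!]=\&\{c:[\![D_{c,1}]\!]\mathbin{⅋}[\![D_{c,2}]\!]\}_c$ whose partner is the subject of a pending selection. Values are built and taken apart by

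$$(\nu su)\big(X\langle s,\tilde z\rangle\parallel(\nu vv')(u[v]\triangleleft c\parallel v'[s_1,s_2])\big)
\qquad\text{and}\qquad
s(v)\triangleright\{c:\ v(s_1,s_2);X_c\langle s_1,s_2,\tilde z\rangle\}_c .$$

A request is read in the same way as a value is taken apart. The reply $(b,e)$ is written on $x$ by $(\nu su)\big(X\langle s,\tilde z\rangle\parallel(\nu vv')(x[v]\triangleleft b\parallel v'[e,u])\big)$. All these restrictions are cuts.

The write end of a stream has type $\mathsf O=\overline{[\![D]\!]}\otimes\mathsf O$, and the read end has type $\overline{\mathsf O}$. Creation, writing and reading are

$$(\nu or)X\langle o,r,\tilde z\rangle,\qquad
(\nu o'r')(X\langle o',\tilde z\rangle\parallel o[s,r']),\qquad
r(s,r');X\langle s,r',\tilde z\rangle .$$

Only the controller and the client perform inputs, so stored values cause no other reductions. Each input on a value finds its output by construction, and each input on a stream finds it by hypothesis. ∎

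*Proof of Theorem 3.6.* We describe a controller without streams that interprets the given program.

Each channel receives a binary identifier from a counter, and both endpoints are represented by that identifier. A thread is represented by its shape together with the identifiers and inert names that it holds. The controller keeps a work list of threads, initially those of the main process. It also keeps a binary trie that maps an identifier to the thread, if any, waiting with that subject.

The controller repeatedly removes a thread from the work list and proceeds as follows.

- If the thread is a call, it unfolds the call.
- Otherwise it looks up the thread's subject. If no thread waits there, it stores the thread in the trie.
- If a thread does wait there, the two form a redex. It removes the waiting thread and performs the reduction.

New channels get fresh identifiers, and new threads join the work list. When the list is empty, the interpreted network is quiescent. The controller then writes the reply obtained by the interpreted client, if a request is outstanding. It reads the next request and adds the client's threads to the list.

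This executes the given program, so the replies agree. On $n$ requests it handles $O(T(n))$ threads, each once, and identifiers have $O(\log T(n))$ bits. Copying, discarding or incrementing an identifier takes $O(\log T(n))$ operations. So does a trie access, which takes apart the nodes along one path and rebuilds them. Lemma 4.2 completes the proof. ∎

## 5. Lower Bounds for Separable Networks

### 5.1. The Switchboard Program

We define $\mathsf{Switch}$ as a controller with streams that is *clocked*: it consumes one request and gives one reply for each of its other operations. An operation may use the bit or name in that request. The reply is $(0,*)$ unless stated otherwise.

**Definition 5.1 ($\mathsf{Switch}$).** The controller has three stages.

1. *Items.* While the next bit is 1, read a binary tree in prefix notation and add it to the list of *items*. Each leaf stores a bit from the input and a name, initially $*$.
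2. *Boards.* While the next bit is 1, build a board as follows. Create one stream per item, and put the write ends and the read ends into two lists in the same order. Then, while the next bit is 1, perform a *riffle*: read one bit for each read end, and stably move the ends marked 0 in front of those marked 1.
3. *Phases.* Go through the boards cyclically, forever. With each board perform a *phase*:
   - Write the $i$th item to the $i$th write end, for all $i$. Then read from the read ends in order, and let the results be the new list of items. Restore both lists of ends to their original order.
   - Perform a *lookup* in each item in turn. Descend from the root, reading one direction bit per inner node. At the leaf, reply with the stored bit and name, and replace the stored name by that of the current request. Then rebuild the item.

   If there are no boards, idle.

A board always holds both ends of each of its streams. In a phase, every stream is written before it is read. So no input makes the controller read an empty stream. By clocking and Lemma 4.2, $\mathsf{Switch}$ is responsive and has cost $O(n)$.

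We use inputs with $N=2^\lambda$ items, each a complete tree of depth $w$. They have the following properties.

- Loading the items takes $O(N2^w)$ requests.
- By radix sort, $\lambda$ riffles produce any permutation $\sigma$ of the read ends. So a board for $\sigma$ takes $O(N\lambda)$ requests. A phase with this board moves the item at position $\sigma(i)$ to position $i$.
- A phase takes $O(N(w+1))$ requests.
- Looking up leaf $p$ takes a word of $O(w+1)$ request bits that depends only on $p$. The answer appears at a fixed place among the replies.

### 5.2. Describing Separable Networks

Fix a separable program. From now on, constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on it. The following lemma collects two standard consequences of separators [LT80, BBK03].

**Lemma 5.2.** *Let $G$ be a quiescent network with $m$ threads.*

1. *For every $B\ge1$ there is a set $Y$ of $O(m/B^{1-\alpha})$ threads whose complement is partitioned into* pieces *of at most $B$ threads, with no edge between distinct pieces.*
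2. *Every fragment of $G$ with $s\ge1$ threads, with inert names replaced by $*$, has a self-delimiting description of $O(s)$ bits.*

*Proof.* Apply separators recursively. A part is at most two thirds the size of its parent. So, for each $a$, the parts whose size lies in $(a,3a/2]$ are pairwise disjoint.

(1) Stop at parts of size at most $B$, and let $Y$ be the union of the separators. The parts with size in $(a,3a/2]$ contribute $O(m\,a^{\alpha-1})$ threads to $Y$. Sum over $a=B(3/2)^i$ for $i\ge0$.

(2) Recurse on the fragment until the parts are empty. To describe a part of size $a$, first describe its two subparts, which also numbers their threads. Then list the shapes of the separator's threads. For each endpoint that they hold, say which thread of the part holds its partner, if any, and in which position.

Apart from the recursive calls, this takes $O(a^\alpha\log(2a))$ bits. The total is $s\sum_{i\ge0}O\big((i+1)(3/2)^{i(\alpha-1)}\big)=O(s)$. Locating the client's channel takes $O(\log(2s))$ further bits. ∎

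We write $K(\cdot)$ for Kolmogorov complexity. We use only that a uniformly random element of a finite set $F$ has complexity at least $\log|F|-4$ with probability at least $7/8$. Logarithms are binary.

### 5.3. Separation with Names

*Proof of Theorem 3.7.* Choose a permutation $\sigma$ of $N=2^\lambda$ elements with $K(\sigma)\ge N\lambda-O(N)$. Load $N$ single-leaf items, build one board for $\sigma$, and run $2\lambda$ phases. Let all requests carry distinct names. This input has length $O(N\lambda)$.

Suppose that two consecutive phases take $t$ reductions. They consume a set $Z$ of at most $2t$ threads of the network $G$ present at their start. Describe $G[Z]$ by Lemma 5.2(2). Add the request bits of the two phases and the positions of their lookups, which take $O(N)$ bits.

By Lemma 3.10, a decoder can replay both phases using fresh names. If the first phase stores the name $d_i$ at position $i$, the second returns $d_{\sigma(i)}$ at position $i$. The decoder therefore recovers $\sigma$. Hence $K(\sigma)=O(t+N)$, and $t=\Omega(N\lambda)$.

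The $\lambda$ disjoint pairs of phases take $\Omega(N\lambda^2)$ reductions in total. This proves the bound for input lengths $\Theta(\lambda2^\lambda)$, and monotonicity of the cost gives it for all large $n$. ∎

### 5.4. Separation with Labels

Fix a separable program that is label-equivalent to $\mathsf{Switch}$. All requests now carry the name $*$.

**Parameters.** Let $\varepsilon>0$ be a sufficiently small constant, on which the constants in $O(\cdot)$ do not depend. Let $\lambda$ be large, and put

$$N=2^\lambda,\quad w=2\big\lceil\sqrt{\lambda\log\lambda}\,\big\rceil,\quad W=2^w,\quad J=\sqrt W,\quad c=\frac{\varepsilon w}{\log\lambda},\quad r=\Big\lfloor\frac{w}{4\log\Delta}\Big\rfloor .$$

We will use that $W=N^{o(1)}$, $\lambda=W^{o(1)}$, $c\to\infty$, $c=o(\lambda)$, and $cw=O(\varepsilon\lambda)$.

**Hard Inputs.** Load $N$ items of depth $w$, where leaf $p$ of item $v$ holds the bit $M(v,p)$. Build $J$ boards, for permutations $\tilde\sigma=(\sigma_1,\dots,\sigma_J)$. Then run $R=\lceil W/(Jw)\rceil$ *passes*, each consisting of one phase with each board. The length of such an input is $O(NW+JN\lambda+RJNw)=O(NW)$.

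We assume that the program serves every such input with at most $cNW$ reductions, and derive a contradiction.

**Choosing a Pass.** Choose the bits $M$, the permutations $\tilde\sigma$, the leaves requested in all lookups, and one of the $R$ passes, all uniformly and independently. Let $t^*$ be the number of reductions in the chosen pass. Then $\mathbb E\,t^*\le cNW/R\le cJNw$.

The *slot* $(j,v)$ is the moment in the $j$th phase of this pass when item $v$ is about to be looked up. The *probe* $(j,v,p)$ is the hypothetical lookup of leaf $p$ at that moment. Its answer is $M(v,p)$. Let $t(j,v,p)$ be the number of reductions that it would take.

The leaf actually requested at a slot is uniform and independent of the past. So the expectation of $W^{-1}\sum_{j,v,p}t(j,v,p)$ equals the expected cost of the actual lookups of the pass, which is at most $\mathbb E\,t^*$. By Markov's inequality and a union bound, we can fix all the random choices so that

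$$t^*+\frac1W\sum_{j,v,p}t(j,v,p)\le4cJNw,\qquad K(M)\ge NW-4,\qquad K(\tilde\sigma)\ge J\log N!-4. \tag{1}$$

Call a probe *short* if it takes at most $t_0=80cw$ reductions. By (1), at least $19/20$ of all probes are short.

**Regions.** Let $G$ be the network at the start of the pass. It has $O(cNW)$ threads. Let $Z^*$ be the set of threads of $G$ consumed during the actual pass, so that $|Z^*|\le8cJNw$. The thread that holds the partner of the external endpoint belongs to $Z^*$, since the pass produces replies. Let $Z(j,v,p)$ be the set of threads of $G$ consumed during the probe $(j,v,p)$.

Apply Lemma 5.2(1) with $B=\lceil W^{3/(1-\alpha)}\rceil=N^{o(1)}$. We obtain pieces and a set $Y$ with $|Y|=O(cN/W^2)$. A thread is *near* if its distance in $G$ from $Z^*\cup Y$ is at most $r$, and *far* otherwise. The number of near threads is at most

$$\Delta^{r+1}(|Z^*|+|Y|)=O(W^{1/4}\cdot cJNw)=o(NW). \tag{2}$$

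**Lemma 5.3.** *The far threads consumed by a short probe lie in at most $k=\lceil2t_0/r\rceil=O(c)$ pieces.*

*Proof.* Let $u\in Z(j,v,p)$ be far. Apply Lemma 3.10(1) to the actual pass up to the slot, followed by the probe. Repeatedly stepping to a neighbor consumed earlier gives a path from $u$ that stays in $Z(j,v,p)$ until it reaches $Z^*$.

Since $u$ is far, the first $r+1$ threads on this path avoid $Z^*\cup Y$. They therefore lie in $Z(j,v,p)$ and in the same piece as $u$. Each piece in question thus contains more than $r$ of the at most $2t_0$ threads consumed by the probe. ∎

Call a piece *busy* if more than $\sqrt N$ short probes consume a far thread in it. By Lemma 5.3 there are at most $kJW\sqrt N$ busy pieces. Together they contain $N^{1/2+o(1)}$ threads.

For a short probe, let $D(j,v,p)$ be the set of pieces that are not busy and contain a far thread of $Z(j,v,p)$. The probe is a *repeat* if $D(j,v,p)$ intersects $D(j',v,p)$ for some short probe $(j',v,p)$ with $j'<j$. Otherwise it is *novel*. For fixed $(v,p)$, the sets $D(j,v,p)$ of the novel probes are pairwise disjoint. A pair $(v,p)$ is *spread* if it has at least $J/20$ novel probes.

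The next two lemmas are the two alternatives of Section 2.2.

**Lemma 5.4 (Few Pairs Are Spread).** *At most $NW/20$ pairs are spread.*

*Proof.* Suppose otherwise. Sample each piece independently with probability $1/\lambda$. Say that a short probe is *covered* if all pieces in its set $D$ are sampled. This has probability at least

$$\lambda^{-k}=2^{-O(\varepsilon w)}\ge W^{-1/4},$$

provided $\varepsilon$ is small enough.

The novel probes of one pair are covered independently. So the probability that a given spread pair has no covered probe is at most $\exp(-W^{-1/4}J/20)=o(1)$. The expected number of threads in sampled pieces is $O(cNW/\lambda)=o(NW)$. By Markov's inequality, we can fix a sample with $o(NW)$ threads for which at least $NW/40$ pairs have a covered probe.

Let $S$ consist of the near threads and the threads in busy or sampled pieces. By (2), $|S|=o(NW)$. The set $S$ contains $Z^*$, and it contains $Z(j,v,p)$ for every covered probe.

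Give a decoder the following:

- the fragment $G[S]$, in $O(|S|)$ bits, by Lemma 5.2(2);
- the request bits of the pass, with the slots marked, in $O(JNw)$ bits;
- the identity of the item at each slot, in $JN\lambda$ bits.

This is $o(NW)$ bits in total. The decoder replays the pass in the fragment and tries every probe at every slot. By Lemma 3.10(2), every answer that it obtains is correct, and it obtains the answer of every covered probe.

It thus learns at least $NW/40$ entries of $M$, and it knows which entries these are. Listing the others in order gives $K(M)\le\frac{39}{40}NW+o(NW)$, which contradicts (1). ∎

At most $1/20$ of all probes are not short. At most $1/20$ belong to spread pairs, and at most $1/20$ are novel probes of other pairs. So at least $17/20$ are repeats. By averaging, we can fix a leaf $p^*$ such that at least half of the $JN$ probes $(j,v,p^*)$ are repeats.

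**Lemma 5.5 (Repeats Identify Items).** $K(\tilde\sigma)\le\big(\tfrac34+O(\varepsilon)+o(1)\big)JN\lambda$.

*Proof.* In this proof, the probe of a slot means its probe for leaf $p^*$. Let $S'$ be the union of $Z^*$ and the sets $Z(j,v,p^*)$ of all short probes. Then

$$|S'|\le8cJNw+2t_0JN=O(cJNw)=O(\varepsilon JN\lambda).$$

The description of $\tilde\sigma$ has three parts.

*The network.* For each piece that meets $S'$, describe the fragment formed by its threads in $S'$, using Lemma 5.2(2). Then list the threads of $S'\cap Y$ and their channels, at $O(\lambda)$ bits per thread, and locate the client's channel. There are no edges between distinct pieces, so this determines $G[S']$. It also determines which of its threads lie in the same piece. Add one bit per thread, saying whether it is a far thread in a piece that is not busy. This part has $O(|S'|)+O((|Y|+1)\lambda)=O(\varepsilon JN\lambda)$ bits.

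*The pass.* Give $p^*$ and the request bits of the pass, with the slots marked. For each slot, in temporal order, say whether its probe is novel, a repeat, or not short. This part has $O(JNw)=o(JN\lambda)$ bits.

By Lemma 3.10(2), the decoder can now replay the pass and every short probe. It sees which threads each probe consumes, and so it knows the set $D$ of each short probe. It does not yet know which item sits at each slot.

*The items.* Go through the slots in temporal order. If the probe of a slot is not a repeat, name its item with $\lambda$ bits.

If the probe is a repeat, some earlier slot has the same item and a short probe whose set $D$ intersects the current one. The current set has at most $k$ pieces, and none of them is busy. Hence at most $k\sqrt N$ earlier slots have a short probe with an intersecting set. The decoder can list those slots. Naming the right one takes $\lambda/2+O(\log\lambda)$ bits, and its item is already known.

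At least half of the probes are repeats, so this takes at most $(\frac34+o(1))JN\lambda$ bits. Finally, give the order of the items at the start of the pass, in $N\lambda=o(JN\lambda)$ bits.

The decoder now knows the order of the items before and after each of the $J$ phases. These orders determine $\sigma_1,\dots,\sigma_J$. ∎

*Proof of Theorem 3.8.* We have $J\log N!=(1-o(1))JN\lambda$. For small $\varepsilon$ and large $\lambda$, Lemma 5.5 therefore contradicts (1). So some input of length $O(NW)$ takes more than $cNW$ reductions.

Here $c=\Theta\big(\sqrt{\lambda/\log\lambda}\big)$ and $\log(NW)=\Theta(\lambda)$. Increasing $\lambda$ by one multiplies $NW$ by at most 8. Since the cost is nondecreasing, the bound follows for all large $n$. ∎

**Remark 5.6 (Tightness on These Inputs).** A tree-shaped controller can store the riffle bits of each board and apply them directly to the list of items. A phase then takes $O(N\lambda)$ reductions instead of $O(Nw)$. On the inputs above, its overhead is $O(\lambda/w)=O\big(\sqrt{\lambda/\log\lambda}\big)$. A stronger bound for labels would thus need different inputs.

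## 6. Related Work

**Cyclic Process Networks.** Priorities originate in Kobayashi's work [Kob06] and were streamlined by Padovani [Pad14]. They have been combined with linear logic [DG18], functional languages [KD21], asynchrony and recursion [HP24a], and context-free sessions [MP25]. Our process language and typing rules are taken from [HP24a, HP24b].

**Expressiveness of Logic-Based Sessions.** Dardha and Pérez [DP22] compare the processes typable by linear logic with those typable by priorities, and give translations into the former class. Toninho and Yoshida [TY18] compare the interconnection networks that arise from cuts with those of multiparty sessions. Wortelboer, Frumin and Pérez [WFP26] prove Turing completeness for an asynchronous calculus with acyclic composition and nested session types. These works concern typability, topology and computability. We know of no earlier lower bound on the cost of all tree-shaped implementations of a session behavior.

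**Lower Bounds with Indivisible Data.** Pippenger [Pip97] proved a tight logarithmic gap between pure and impure Lisp, for on-line computations on atomic symbols. His problem fixes a permutation and applies it repeatedly. Bird, Jones and de Moor [BJM97] solved that problem in linear time with lazy streams.

These are the closest precedents of our work. Our boards follow their idea, and Theorems 3.6 and 3.7 adapt Pippenger's two bounds to session networks. Sleator, Tarjan and Thurston [STT92] likewise derive lower bounds from short encodings of local rewriting.

**Lower Bounds without Indivisibility.** Removing indivisibility from permutation bounds is a known difficulty. For external memory, the bounds of [AV88] assume it, and those of [FHLS19] replace it by a network coding conjecture. Theorem 3.8 needs neither assumption, because it exploits on-line lookups and separators.

Incompressibility arguments for on-line computation go back to [PSS81]. The sampling step in Lemma 5.4 follows Katz and Trevisan's bound for locally decodable codes [KT00] and the cell-sampling method [PTW10]. Our additions are to apply it to hypothetical lookups across many rearrangements of one network, and to use the resulting repeats to compress the permutations.

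## 7. Closing Remarks

For request–reply programs, the tree discipline of linear logic excludes no behavior, but it does have a price. The worst-case overhead is exactly logarithmic when names are observed, and it remains unbounded when only bits are observed. Admitting rings, planar networks or grids does not remove it. A discipline for deadlock freedom that preserves the cost of all session programs must accept networks without small separators.

Several questions remain. For labels, the worst-case overhead lies between $\sqrt{\log n/\log\log n}$ and $\log n$. Our lower bounds do not cover replicated servers, whose sharing can destroy separators. Our upper bound counts total work and uses a sequential interpreter, so it says nothing about parallel time. Finally, $\mathsf{Switch}$ avoids deadlock for a simple reason: each board is written completely before it is read. It would be useful to have a priority discipline that certifies this pattern while stored items stay idle for unbounded periods.
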